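\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the spectral asymptotics of\\
Schr\"odinger operators on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambusi, Langella and Montalto showed that every eigenvalue of a
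Schr\"odinger operator on a flat torus has an asymptotic expansion,
which is directional when the eigenvalue is unstable. We give a proof
in which the operator is conjugated only once. If the order of symbols
is measured by a Diophantine weight, the operator becomes diagonal up
to a remainder of order $-\infty$, and the marriage theorem attaches
one eigenvalue to each diagonal entry. We also give a short proof of
the structure theorem on which the original argument rests.
\end{abstract}

\tableofcontents

\section{Introduction}

In dimension one, the large eigenvalues of a Schr\"odinger operator
with a smooth periodic potential have a complete asymptotic expansion
\cite{Mar}. On a flat torus of higher dimension the unperturbed
eigenvalues are the numbers $|p|^2$, with $p$ in a shifted lattice, and
perturbation theory meets the small divisors $|p+k|^2-|p|^2$. Most
eigenvalues are nevertheless stable under the perturbation
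\cite{FKT90,Fri}, although some are not \cite{FKT91}. The stable ones
have expansions to all orders \cite{Vel,Par,PS10,BLM20}, and \cite{Vel}
also contains expansions near a single resonance.

The whole spectrum was treated by Bambusi, Langella and Montalto
\cite{BLM}. They label the eigenvalues by the momenta $p$, associate a
module $M$ of resonances with each $p$, and expand $\lambda_p-|p|^2$ in
the parameter $|p_M|^{-2\delta}$, where $p_M$ is the projection of $p$
on $M$ and $0<\delta<1$. Our purpose is to prove their theorem in a
simpler way.

We begin by describing the original proof. A normal form procedure and
a decomposition of Nekhoroshev type, into resonant zones, blocks and
extended blocks, give a structure theorem: up to a remainder, the
operator is a direct sum of truncated Schr\"odinger operators of lower
dimension. This theorem is applied again inside each block, and so on,
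down to blocks of bounded size. The remainders are then restored one
level at a time by a quasimode argument, which needs gaps in the
spectrum and Sobolev estimates for the eigenfunctions at every level.
The Nekhoroshev decomposition is also the basis of the later papers
\cite{BLMg,BL25,BL24}.

Our starting point is that every $p$ is nonresonant at some scale,
namely
\[
\omega(p)=\min\Big\{\jb p^\delta,\
\inf_{k\ne0}\jb k^{\nu}\big\langle (p;k)/|k|\big\rangle\Big\},
\]
where $\nu$ is a fixed exponent. The function $\omega$ is not smooth,
and in general it does not tend to infinity, but it can serve as the
weight of a symbol calculus. In this calculus \emph{the resonant terms
have order $-\infty$}. Hence one conjugation makes the operator
diagonal, up to a matrix whose $p$-th row is $O(\omega(p)^{-N})$ for
every $N$. These errors vary greatly from one row to another, so the
eigenvalues cannot just be matched in increasing order with the
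diagonal entries. We match them by counting eigenvalues in intervals
and applying the marriage theorem (Lemma \ref{label}). The outcome is a
single expansion in $\omega(p)^{-2}$, valid for all the eigenvalues.
The directional expansions follow because
$\jb{p_M}^\delta\le C\omega(p)$.

Thus the spectral theorem needs no structure theorem, no iteration of
the normal form in lower dimensions, no spectral gaps and no estimates
on eigenfunctions. The structure theorem has an interest of its own,
and we deduce it from the same normal form, using the connected
components of the resonance relation. One clause of its statement in
\cite{BLM}, which concerns unbounded perturbations only, has to be
corrected; see Remark \ref{correction}.

Several of our tools are borrowed. The calculus with a general weight
and the normal form generated by one exponential come from Sobolev
\cite{Sob} and Parnovski and Sobolev \cite{PS10}; see \cite{LMPPS} for
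an abstract version. Classes of points joined by resonant steps are
used in \cite{PS10,PS12}. Our estimate of their size is a form of
Bourgain's chain argument \cite{Bou,BM}, and uses the same volume
inequality \cite{Gio} as \cite{BLM}. The marriage theorem is a
classical tool for comparing spectra \cite{Bha}, and Elgart and Klein
\cite{EK} used it to label the eigenvalues of the Anderson model by
lattice sites. What we believe to be new is the use of the weight
$\omega$, together with Lemma \ref{label}, to remove the induction on
the dimension from the analysis of the operator.

Part I contains the statements: the structure theorem in Section
\ref{s.structure} and the spectral theorem in Section \ref{s.spectral}.
Part II contains the proofs: the normal form in Section \ref{s.nf}, the
geometry in Section \ref{s.geo} and the study of the eigenvalues in
Section \ref{s.count}. The calculus is proved in Appendix \ref{a.calc}.
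Appendix \ref{a.large} deals with perturbations of order larger than
$\delta$ and plays no role in the spectral theorem. Apart from textbook
analysis, the only result used without proof is the marriage theorem.

\bigskip\bigskip
\noindent{\Large\bf PART I: Statements}

\section{The structure theorem}\label{s.structure}

\subsection{Preliminaries}

Let $g$ be a flat metric on $\T^d=\R^d/(2\pi\Z)^d$. We write $(p;q)$
and $|p|$ for the induced scalar product and norm of covectors, and set
$\jb p=(1+|p|^2)^{1/2}$ and $\hat k=k/|k|$. Given a Floquet parameter
$\kappa\in\R^d$, let $\Lambda=\Z^d+\kappa$. For $p=\xi+\kappa\in\Lambda$
let $e_p$ be the normalized exponential $e^{i\xi\cdot x}$; we always
use the variable $p$ in place of $\xi$. The norm of $u=\sum u_pe_p$ in
$H^s$ is $(\sum\jb p^{2s}|u_p|^2)^{1/2}$, and $\Pi_W$ is the orthogonal
projector on the span of $\{e_p\}_{p\in W}$. The operator under study
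is
\begin{equation}\label{H}
H=H_0+V,\qquad H_0=-\Delta_{g,\kappa},\qquad H_0e_p=|p|^2e_p,
\end{equation}
where $V$ is a symmetric pseudodifferential operator. As in \cite{BLM},
we fix $\delta,\epsilon>0$ and $\tau>d-1$ with
\begin{equation}\label{param}
\delta+d(d+\tau+1)\epsilon<1,\qquad \epsilon(\tau+1)\le\delta .
\end{equation}

Let $\fC$ be the infimum of the volumes of the parallelepipeds spanned
by independent vectors $k_1,\dots,k_s\in\Z^d$, $1\le s\le d$. It is
positive, since $k_1\wedge\dots\wedge k_s$ is a nonzero point of the
lattice $\bigwedge^s\Z^d$. The points of $\Lambda$ are at mutual
distance at least $\fC$, which gives upper bounds for the number of
points in a ball and for $\sum_k\jb k^{-d-1}$.

\emph{Constants}, denoted by $C$, may depend on
$d,\delta,\epsilon,\tau$, on a lower bound for $\fC$, on indices such
as $N,j,s$ and, when $V$ is involved, on its order and on upper bounds
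for its seminorms. They depend on nothing else. Whenever we show that a
symbol belongs to a class, the proof bounds its seminorms by such
constants.

\subsection{Weights and symbols}

\begin{definition}
A \emph{weight} is a function $w:\R^d\to[1,\infty)$ such that
\begin{equation}\label{weight}
w(p+q)\le(1+|q|)\,w(p)\qquad\forall p,q\in\R^d .
\end{equation}
The class $S^m(w)$ consists of the symbols
$a(x,p)=\sum_{k\in\Z^d}a_k(p)e^{ik\cdot x}$, with
$a_k\in C^\infty(\R^d)$, such that for every real $N\ge0$
\begin{equation}\label{norms}
\|a\|_{m,N}:=\sum_{0\le n\le N}\sum_{k}(1+|k|)^{N-n}
\sup_p w(p)^{n-m}\|d^na_k(p)\|<\infty .
\end{equation}
We put $S^{-\infty}(w)=\bigcap_mS^m(w)$. The Weyl quantization of $a$,
denoted by the same letter, is the operator
$e_p\mapsto\sum_ka_k(p+k/2)\,e_{p+k}$. An operator belongs to $S^m(w)$
if it has a symbol in this class.
\end{definition}

Real symbols give symmetric operators, and imaginary symbols give skew
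symmetric ones. Every $1$-Lipschitz function $w\ge1$ is a weight. So
are the infimum of a family of weights and the product of a weight by a
number larger than $1$.

A \emph{module} is the intersection $M$ of $\Z^d$ with a linear
subspace, and $p_M$ is the orthogonal projection of $p$ on $\Span M$.
The functions
\[
v_M(p)=\jb{p_M}^\delta,\qquad v(p)=v_{\Z^d}(p)=\jb p^\delta
\]
are $1$-Lipschitz weights. The ordinary and the directional classes of
\cite{BLM} are
\[
S^{\mu,\delta}=S^{\mu/\delta}(v),\qquad
S^{\mu,\delta}_M=S^{\mu/\delta}(v_M).
\]
In \cite{BLM} the seminorms involve derivatives in $x$ instead of
powers of $|k|$. The two families are equivalent, with constants
depending only on $d$, $\fC$ and the indices, because
$\sum_k\jb k^{-d-1}\le C$.

\subsection{Cosets and statement of the Structure Theorem}

Let $M$ be a module and $\beta\in\Lambda/M$ a coset. The vector
$\beta^\perp=p-p_M$ is the same for all $p\in\beta$, and $p\mapsto p_M$
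maps $\beta$ onto a shifted lattice $M+\kappa'$ in $\Span M$. The gauge
transformation $U_\beta:e_p\mapsto e_{p_M}$ therefore identifies the
range of $\Pi_\beta$ with the space $L^2$ of a flat torus of dimension
$\dim M$, with Floquet parameter $\kappa'$. We write
$-\Delta_{M,\kappa'}$ for the Laplacian of that torus.

\begin{theorem}[Structure Theorem]\label{structure}
There is a partition of $\Lambda$ into finite, possibly empty, sets
$W_{M,\beta}\subset\beta$, indexed by the modules $M$ and the cosets
$\beta\in\Lambda/M$, such that $\#W_{\Z^d,\Lambda}\le C$ and
$E_0=\bigcup_\beta W_{\{0\},\beta}$ has density one at infinity, and
such that the following holds.

Let $V\in S^{\mu,\delta}$ be real, with $\rho:=2\delta-\mu>0$, and let
$N\ge1$ be an integer. There is an imaginary
$G\in S^{\mu-\delta,\delta}$, which is a continuous polynomial function
of $V$, such that the unitary operator $U=e^G$ satisfies
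$UHU^{-1}=\widetilde H+\cR$, where:
\begin{enumerate}
\item $\cR\in S^{\mu-N\rho,\delta}$.
\item $\widetilde H$ commutes with every $\Pi_{W_{M,\beta}}$. In
particular it is a Fourier multiplier on $E_0$.
\item If $\mu\le0$, then $U_\beta$ transforms the restriction of
$\widetilde H$ to the block $W_{M,\beta}$ into
\[
\Pi_{W'}\big(-\Delta_{M,\kappa'}+V_{M,\beta}+|\beta^\perp|^2\big)\Pi_{W'},
\qquad W'=W_{M,\beta}-\beta^\perp,
\]
with $V_{M,\beta}$ of class $S^{\mu,\delta}$ in dimension $\dim M$.
\item $U^{\pm1}$ is bounded on every $H^s$, and $U^{\pm1}u$ depends
smoothly on $V$ for every $u\in C^\infty(\T^d)$. If $\mu\le\delta$,
then $U^{\pm1}-\Id$ is a smooth function of $V$ with values in
$S^{\mu-\delta,\delta}$.
\end{enumerate}
The seminorms of all these symbols are bounded by constants, in
particular uniformly in $M$, $\beta$ and $\kappa$.
\end{theorem}

\begin{remark}\label{correction}
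This is Theorem 2.18 of \cite{BLM}, with one exception: there,
$U^{\pm1}-\Id\in S^{\mu-\delta,\delta}$ is asserted also for
$\delta<\mu<2\delta$. In that range we prove it for the generator $G$
and not for $U^{\pm1}-\Id$. By Lemma \ref{counter}, the assertion about
$U$ is false in that range for the partition of \cite{BLM}, and it is
false for every partition when $\mu>1$.
\end{remark}

\section{The partition and the spectral theorem}\label{s.spectral}

\subsection{Construction of the partition}

\begin{definition}\label{linked}
Two distinct points $p,q\in\Lambda$ are \emph{linked} if $k=q-p$ and
$y=(p+q)/2$ satisfy
\begin{equation}\label{link}
|(y;k)|\le\jb y^\delta|k|^{-\tau},\qquad |k|\le\jb y^\epsilon .
\end{equation}
A \emph{path} is a finite sequence of points, each linked to the next.
Let $M(p)$ be the smallest module containing the steps of all the paths
that start at $p$. We define
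\[
W_{M,\beta}=\{p\in\beta:\ M(p)=M\}.
\]
\end{definition}

These sets form a partition of $\Lambda$. Since the relation is
symmetric, linked points $p,q$ satisfy $q-p\in M(p)=M(q)$, so they lie
in the same set. Condition \eqref{link} is the resonance condition of
\cite{BLM}. Hence $E_0$, the set of points without links, is exactly
the nonresonant set of that paper.

\subsection{Sequences of modules and Spectral Theorem}

If $L\neq\{0\}$ is a module, Definition \ref{linked} also applies to
the shifted lattice $p_L+L$ in the space $\Span L$. The conditions
\eqref{param} and the lower bound for $\fC$ remain valid there. Let
$M_L(p)\subset L$ be the module obtained in this way at the point
$p_L$. Put
\[
M^{(0)}=\Z^d,\qquad M^{(j+1)}=M_{M^{(j)}}(p),
\]
and stop at the first $r\ge1$ for which $M^{(r)}=\{0\}$ or
$M^{(r)}=M^{(r-1)}$. The sequence $\vec M=(M^{(1)},\dots,M^{(r)})$ is
admissible in the sense of \cite{BLM}. Grouping the points which have
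the same $\vec M$ and the same cosets $\beta_j=p+M^{(j)}$, we obtain a
partition of $\Lambda$ into sets $W_{\vec M,\vec\beta}$, which does not
depend on $V$.

\begin{theorem}[Spectral Theorem]\label{spectral}
Let $V\in S^{0,\delta}$ be real. Then $H$ has an orthonormal basis of
eigenfunctions $(\phi_p)_{p\in\Lambda}$, with eigenvalues $\lambda_p$,
such that:
\begin{itemize}
\item[(i)] $\|\phi_p\|_{H^{-N}}\le C_N\jb{\lambda_p}^{-N/2}$ for every
$N\in\N$.
\item[(ii)] For every module $M$ there are symbols
$m^{(j)}_M\in S_M^{-2\delta j,\delta}$, $j\ge0$, independent of $x$,
with the following property. If $p\in W_{\vec M,\vec\beta}$ and
$M=M^{(r-1)}$, then for every $N\in\N$
\begin{equation}\label{directional}
\Big|\lambda_p-|p|^2-\sum_{j=0}^Nm_M^{(j)}(p)\Big|
\le C_N\jb{p_M}^{-2\delta(N+1)} .
\end{equation}
\end{itemize}
The constants $C_N$ and the bounds for the seminorms of $m^{(j)}_M$ do
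not depend on $(\vec M,\vec\beta)$.
\end{theorem}

This is Theorem 3.16 of \cite{BLM}, in a slightly stronger form: the
exponent in (i) is explicit, and the symbols depend on $M^{(r-1)}$ only
and not on the whole of $(\vec M,\vec\beta)$. We deduce it from a
statement which involves no partition. Put
$\nu=\max\{\delta/\epsilon,\tau+2\}$ and
\begin{equation}\label{omega}
\omega(p)=\min\Big\{\jb p^\delta,\
\inf_{k\in\Z^d\setminus\{0\}}\jb k^\nu\jb{(p;\hat k)}\Big\}.
\end{equation}
This is a weight, being an infimum of weights.

\begin{theorem}\label{uniform}
In Theorem \ref{spectral} the basis and the symbols can be chosen so
that $m^{(j)}:=m^{(j)}_{\{0\}}$ belongs to $S^{-2j}(\omega)$ and, for
all $p\in\Lambda$ and $N\in\N$,
\begin{equation}\label{expansion}
\Big|\lambda_p-|p|^2-\sum_{j=0}^Nm^{(j)}(p)\Big|
\le C_N\,\omega(p)^{-2(N+1)} .
\end{equation}
\end{theorem}

\bigskip\bigskip
\noindent{\Large\bf PART II: Proofs}

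\section{Quantum normal form}\label{s.nf}

\begin{definition}
A family $b=(b_k)_{k\in\Z^d}$ of smooth functions on $\R^d$ is a
\emph{multiplier of order $m$ for $w$} if
$\|d^nb_k\|\le C_n\jb k^{C_n}w^{m-n}$ for all $n$. It is
\emph{negligible for $w$} if it has order $0$ for the weight $1$ and
$w\le C\jb k^C$ on the support of $b_k$.
\end{definition}

A multiplier acts on symbols by $(ba)_k=b_ka_k$. If it has order $m$,
it maps $S^{m'}(w)$ to $S^{m+m'}(w)$. If it is negligible, it maps
$S^0(1)$ and every $S^{m'}(w)$ to $S^{-\infty}(w)$, because on its
support any power of $w$ is bounded by a power of $\jb k$.

Fix an even $\chi\in C^\infty(\R;[0,1])$, equal to $1$ on
$[-\frac12,\frac12]$ and supported in $[-1,1]$. Given a module $M$, put
$\chi^M_0=1$, $\psi^M_0=0$ and, for $k\ne0$,
\begin{equation}\label{cutoff}
t_k=\frac{4\jb k^\nu(p;\hat k)}{v_M(p)},\qquad
\chi_k^M=\chi(t_k),\qquad \psi^M_k=\frac{1-\chi(t_k)}{2(p;k)} .
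\end{equation}
The commutator $[a,H_0]$ has Fourier coefficients $-2(p;k)a_k$. Hence
every symbol $T$ satisfies the homological equation
\begin{equation}\label{homological}
[\psi^MT,H_0]=\chi^MT-T .
\end{equation}
If $T$ is real, then $\chi^MT$ is real and $\psi^MT$ is imaginary.

\begin{lemma}\label{orders}
Suppose that $w=v_M$, or that $M=\{0\}$ and $w=\omega$. Then $\chi^M$
and $\psi^M$ are multipliers of orders $0$ and $-1$ for $w$. Moreover
$(\chi^{\{0\}}_k)_{k\ne0}$ is negligible for $\omega$.
\end{lemma}

\begin{proof}
We have $\psi_k^M=2\jb k^\nu|k|^{-1}v_M^{-1}f(t_k)$, where
$f(t)=(1-\chi(t))/t$. Both $\Phi=\chi$ and $\Phi=f$ satisfy
$|\Phi^{(n)}(t)|\le C_n\jb t^{-1-n}$. From
$\|d^nv_M^{-1}\|\le C_nv_M^{-1-n}$ we get
$\|d^nt_k\|\le C_n\jb k^\nu\jb{t_k}v_M^{-n}$, and the chain rule gives
$\|d^n\Phi(t_k)\|\le C_n\jb k^{n\nu}v_M^{-n}$. This settles the case
$w=v_M$.

If $M=\{0\}$, then $t_k$ is linear, so
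$\|d^n\Phi(t_k)\|\le C_n\jb k^{n\nu}\jb{t_k}^{-1-n}$. The remaining
claims follow from the inequality $\omega\le\jb k^\nu\jb{t_k}$.
\end{proof}

We define symbols $T^{(j)}=T^{(j)}_M$ and $G^{(j)}=\psi^MT^{(j)}$,
$j\ge1$, by the following identity of formal power series in $z$, in
which $\ad_Ga=[G,a]$ and $G(z)=\sum_jz^jG^{(j)}$:
\begin{equation}\label{recursion}
\sum_{j\ge1}z^jT^{(j)}=z\sum_{n\ge0}\frac{\ad^n_{G(z)}V}{n!}
+\sum_{n\ge2}\frac{\ad^n_{G(z)}H_0}{n!} .
\end{equation}
This is a recursion. Indeed $T^{(1)}=V$ and, by \eqref{homological},
$T^{(j)}$ is a universal linear combination of iterated commutators of
$V$, $\psi^MT^{(i)}$ and $\chi^MT^{(i)}-T^{(i)}$, with $i<j$. In
particular $T^{(j)}$ is a homogeneous polynomial of degree $j$ in $V$,
and it is real if $V$ is real.

\begin{theorem}\label{nf}
Let $M$ and $w$ be as in Lemma \ref{orders}, and let
$V\in S^{2-\sigma}(w)$ be real, with $\sigma>0$. Then
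$T^{(j)}\in S^{2-j\sigma}(w)$ for all $j$.

Assume also that $\sigma\ge1$ or $w=v$. Let $N\geq1$, let $T$ be a real
symbol equal to $T^{(1)}+\dots+T^{(N)}$ modulo $S^{2-(N+1)\sigma}(w)$,
and put $G=\psi^MT\in S^{1-\sigma}(w)$. Then
\[
e^GHe^{-G}-H_0-\chi^MT\in S^{2-(N+1)\sigma}(w).
\]
\end{theorem}

\begin{proof}
Suppose that $T^{(i)}$ has order $2-i\sigma$. Then so has
$[G^{(i)},H_0]$, by \eqref{homological}. Also $G^{(i)}$ has order
$1-i\sigma$, so $\ad_{G^{(i)}}$ lowers orders by $i\sigma$ (Lemma
\ref{calculus}). By induction, every term of degree $j$ in
\eqref{recursion} has order $2-j\sigma$.

By Lemma \ref{lie}, modulo $S^{2-(N+1)\sigma}(w)$ we have
\[
e^GHe^{-G}\equiv H_0+[G,H_0]+\sum_{n=0}^{N}\frac{\ad_G^nV}{n!}
+\sum_{n=2}^N\frac{\ad_G^nH_0}{n!} .
\]
In the two sums substitute $G=G^{(1)}+\dots+G^{(N)}+G'$. The symbols
$G'$ and $[G',H_0]$ have the same orders as $G^{(N+1)}$ and
$[G^{(N+1)},H_0]$, so we give $G'$ the degree $N+1$. The terms of
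degree larger than $N$ can be dropped, and by \eqref{recursion} the
others add up to $T^{(1)}+\dots+T^{(N)}\equiv T$. Finally
$[G,H_0]+T=\chi^MT$.
\end{proof}

\section{Geometric part}\label{s.geo}

\subsection{Size of the blocks}

Let $p$ be linked to $q=p+k$, and let $\jb p\le R$. In \eqref{link} we
have $\jb y\le R+|k|/2\le R+\jb y/2$, so $\jb y\le2R$. Since
$|k|\ge\fC$ and $\epsilon\le\delta$, it follows that
\begin{equation}\label{step}
|k|\le2R^\epsilon,\qquad |(p;\hat k)|,\ |(q;\hat k)|\le CR^\delta .
\end{equation}

\begin{lemma}\label{chain}
Let $p^0,\dots,p^n$ be a path whose steps $k_i=p^i-p^{i-1}$ span a
space $F$ of dimension $s$. Suppose that $K\geq 1$ and that, for all
$i$,
\[
|k_i|\le K,\qquad |(p^{i-1};\hat k_i)|,\ |(p^i;\hat k_i)|\le B .
\]
Then $p^n-p^0$ and the projections $p^0_F$, $p^n_F$ have norm at most
$CBK^{s(s+1)/2}$.
\end{lemma}

\begin{proof}
The path can be reversed and $p^n-p^0=p^n_F-p^0_F$, so it is enough to
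bound $p^0_F$. We use induction on $s$, the case $s=0$ being trivial.
Let $i$ be the first index such that $k_1,\dots,k_i$ span $F$. For
$j\le i$ the inductive hypothesis applies to $p^0,\dots,p^{j-1}$, and
gives
\[
|(p^0;k_j)|\le K\big(B+|p^{j-1}-p^0|\big)\le CBK^{1+s(s-1)/2}.
\]
Choose a basis $l_1,\dots,l_s$ of $F$ among these steps, and let
$l_1^*,\dots,l_s^*\in F$ be the dual basis. The norm $|l_a^*|$ is the
volume spanned by the $l_b$ with $b\ne a$, divided by the volume
spanned by all of them. Thus $|l_a^*|\le K^{s-1}/\fC$, and the bound
follows from $p^0_F=\sum_a(p^0;l_a)\,l_a^*$.
\end{proof}

\begin{corollary}\label{blocks}
Let $\gamma=\delta+\epsilon d(d+1)/2$, so that $\gamma<1$ by
\eqref{param}. Then $|p_{M(p)}|\le C\jb p^\gamma$ for all
$p\in\Lambda$. The sets $W_{M,\beta}$ are finite, $|p|\le C$ on
$W_{\Z^d,\Lambda}$, and $E_0$ has density one at infinity.
\end{corollary}

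\begin{proof}
Let $R=\max\{2\jb p,R_0\}$. Consider a path from $p$ all of whose
points, except possibly the last, lie in $\{\jb q\le R\}$. By
\eqref{step} and Lemma \ref{chain}, the last point is within
$CR^\gamma$ of $p$. This is at most $R/2$ if the constant $R_0$ is
large. By induction on the length, every path from $p$ stays in
$\{\jb q\le R\}$. Since a path may retrace its steps, there is one from
$p$ whose steps span $\Span M(p)$. Lemma \ref{chain} applied to it
gives the first claim.

On $W_{M,\beta}$ we obtain $\jb p\le\jb{\beta^\perp}+C\jb p^\gamma$,
which bounds $p$; if $M=\Z^d$, then $\beta^\perp=0$. Finally, by
\eqref{step}, the points $p\notin E_0$ with $\jb p\le R$ lie in
$O(R^{d\epsilon})$ slabs of width $O(R^\delta)$. Their number is
therefore $O(R^{d\epsilon+\delta+d-1})=o(R^d)$.
\end{proof}

The next lemma connects the sequences of modules with the weight
$\omega$.

\begin{lemma}\label{flag}
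Let $p\in W_{\vec M,\vec\beta}$ and $M=M^{(r-1)}$. If $M^{(r)}=M$, then
$v_M(p)\le C$. If $M^{(r)}=\{0\}$, then $v_M(p)\le2\omega(p)$.
\end{lemma}

\begin{proof}
The first claim is Corollary \ref{blocks} for the lattice $p_M+M$. For
the second, take $k\in\Z^d\setminus\{0\}$. There is $j<r$ such that $k$
belongs to $L=M^{(j)}$ and not to $M^{(j+1)}$. Then $p_L$ and $p_L+k$
are not linked, so \eqref{link} fails at $y=p_L+k/2$. Since
$(p_L;k)=(p;k)$, this gives
\[
\jb y^\delta\le\max\Big\{|k|^{\delta/\epsilon},\
|k|^{\tau+1}\big(|(p;\hat k)|+|k|\big)\Big\}
\le\jb k^\nu\jb{(p;\hat k)} .
\]
As $M\subset L$, we get
$v_M(p)\le v_L(p)\le\jb y^\delta+|k|\le2\jb k^\nu\jb{(p;\hat k)}$.
Moreover $v_M(p)\le\jb p^\delta$.
\end{proof}

\subsection{Invariance and dimensional reduction}

\begin{proof}[Proof of Theorem \ref{structure}]
The claims on the partition follow from Corollary \ref{blocks}. Apply
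Theorem \ref{nf} with the module $\Z^d$, $w=v$, $\sigma=\rho/\delta$
and $T=T^{(1)}+\dots+T^{(N)}$. Then $G\in S^{\mu-\delta,\delta}$ is a
continuous polynomial in $V$, and the remainder lies in
$S^{\mu-N\rho,\delta}$. Item 4 is given by Lemma \ref{lie}, because
$\sigma\ge1$ means $\mu\le\delta$. Define
\[
\widetilde H=H_0+Z,\qquad
Z_k(p)=\chi\big(|k|\jb p^{-\epsilon}\big)\,\chi_k^{\Z^d}(p)\,T_k(p).
\]
The multiplier $1-\chi(|k|\jb p^{-\epsilon})$ is negligible for $v$.
Thus $Z-\chi^{\Z^d}T\in S^{-\infty}(v)$, which proves item 1 and shows
that $Z\in S^{\mu,\delta}$.

If $k\ne0$ and $Z_k(y)\ne0$, then \eqref{link} holds, since
$\nu\ge\tau+1$. Hence the off-diagonal entries of $\widetilde H$ join
linked points only, and item 2 follows.

For item 3, let $V_{M,\beta}$ have the Fourier coefficients
$\eta\mapsto Z_k(\eta+\beta^\perp)$, where $k\in M$ and
$\eta\in\Span M$. The formula holds because
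$|p|^2=|p_M|^2+|\beta^\perp|^2$ on $\beta$. The seminorms of
$V_{M,\beta}$ are bounded by those of $Z$, because
$\jb{\eta+\beta^\perp}^{\mu-n\delta}\le\jb\eta^{\mu-n\delta}$ when
$\mu\le0$.
\end{proof}

\section{A spectral result by counting}\label{s.count}

We use the marriage theorem in the following form. \emph{Consider a
bipartite graph in which every vertex has finitely many neighbours. If
every finite set of vertices lying on one of the two sides has at least
as many neighbours as elements, then the graph has a perfect matching.}
Indeed, the theorem of M.~Hall \cite{Hall} gives an injection along
edges from each side to the other. The Cantor--Bernstein theorem in the
form of \cite{Ban} then gives a bijection which agrees at each point
with the first injection or with the inverse of the second.

\begin{lemma}[Labelling of the eigenvalues]\label{label}
Let $A=D+\cR$ on $\ell^2(\Lambda)$, where $D$ is diagonal with real
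entries $D_p\to+\infty$, and $\cR$ is a Hermitian matrix such that
\[
|\cR_{pq}|\le\min\{\alpha_p,\alpha_q\}\,\pi(p-q),\qquad
0\le\alpha_p\le C,\qquad \pi\ge0,\qquad\sum_{k}\pi(k)=1 .
\]
Then $A$ has an orthonormal basis of eigenvectors indexed by $\Lambda$,
whose eigenvalues satisfy $|\lambda_p-D_p|\le3\alpha_p$ for all $p$.
\end{lemma}

\begin{proof}
Regard $\alpha$ as a diagonal operator. Young's inequality for
convolutions gives
\begin{equation}\label{young}
\|\cR u\|\le\|\alpha u\|,\qquad
|\langle\cR u,u'\rangle|\le\|\alpha^{1/2}u\|\,\|\alpha^{1/2}u'\| .
\end{equation}
In particular $\cR$ is bounded, so $A$ is self-adjoint with compact
resolvent. Fix an orthonormal basis of eigenvectors, and let $n(J)$ be
the number of its elements with eigenvalue in $J$. Put
$I_p=[D_p-3\alpha_p,D_p+3\alpha_p]$. We claim that, for every compact
interval $J$,
\begin{equation}\label{count}
\#\{p:I_p\subset J\}\ \le\ n(J)\ \le\ \#\{p:I_p\cap J\ne\emptyset\}.
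\end{equation}
After adding a constant to $D$ we may assume $J=[-\ell,\ell]$. Let
$\mathcal E$ be the spectral subspace of $A$ for $J$.

Let $u\ne0$ be supported in the first set of \eqref{count}. There
$|D_p|\le\ell-3\alpha_p$, so $D_p^2\le\ell^2-3\ell\alpha_p$ and
$\alpha_p\le\ell$. Expanding the square and using \eqref{young},
\[
\|Du+\cR u\|^2\le\sum_p\big(D_p^2+2\ell\alpha_p+\alpha_p^2\big)|u_p|^2
\le\ell^2\|u\|^2 .
\]
Hence $u$ is not orthogonal to $\mathcal E$, which proves the first
inequality. Now let $u\ne0$ belong to the domain of $A$ and vanish on
the second set of \eqref{count}. On its support $|D_p|>\ell+3\alpha_p$,
so
\[
\|Au\|\,\|u\|\ge\operatorname{Re}\langle Au,\operatorname{sgn}(D)u\rangle
\ge\sum_p\big(|D_p|-\alpha_p\big)|u_p|^2>\ell\|u\|^2 .
\]
Hence $u\notin\mathcal E$, which proves the second inequality.

Join $p\in\Lambda$ to the basis vectors with eigenvalue in $I_p$. Every
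vertex of this graph has finitely many neighbours, and we want a
perfect matching.

Let $X\subset\Lambda$ be finite. Applying the first inequality of
\eqref{count} to each connected component of $\bigcup_{p\in X}I_p$, we
see that $X$ has at least $\#X$ neighbours.

Let $Y$ be a finite nonempty set of basis vectors, and let $J$ be the
convex hull of their eigenvalues. Let $X$ be the set of those $p$ which
are not neighbours of $Y$ although $I_p$ meets $J$. For $p\in X$ the
interval $I_p$ misses the endpoints of $J$, so it is contained in $J$.
Thus $X$ has at most $n(J)-\#Y$ neighbours, and the previous paragraph
gives $\#X\le n(J)-\#Y$. By the second inequality of \eqref{count}, $Y$
has at least $n(J)-\#X\ge\#Y$ neighbours. The marriage theorem now
applies.
\end{proof}

From now on $V\in S^{0,\delta}$ is real. Since $v_M\le v$ and
$\omega\le v$, it belongs to $S^0(v_M)$ and to $S^0(\omega)$. We define
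\[
m^{(j)}_M=\big(T_M^{(j+1)}\big)_0,
\]
the average of $T_M^{(j+1)}$ over $x$. Theorem \ref{nf} with $\sigma=2$
gives $m_M^{(j)}\in S^{-2j}(v_M)=S_M^{-2\delta j,\delta}$ and
$m^{(j)}=m^{(j)}_{\{0\}}\in S^{-2j}(\omega)$.

\begin{proof}[Proof of the expansion \eqref{expansion}]
Take $M=\{0\}$ and $w=\omega$. Let $T$ be a real asymptotic sum of the
$T^{(j)}$ (Lemma \ref{borel}), and let $G=\psi^{\{0\}}T$. Theorem
\ref{nf} applies to this $T$ for every $N$, and by Lemma \ref{orders}
the terms of $\chi^{\{0\}}T$ with $k\ne0$ form a symbol in
$S^{-\infty}(\omega)$. Therefore, on $H^2$,
\[
e^GHe^{-G}=D+\cR,\qquad D_p=|p|^2+T_0(p),
\]
where $\cR$ is symmetric and belongs to $S^{-N}(\omega)$ for all $N$.
Let $\pi(k)$ be the multiple of $\jb k^{-d-1}$ with sum $1$, and put
$\alpha_p=\sup_q|\cR_{pq}|/\pi(p-q)$. By \eqref{weight} and
\eqref{norms} we have $\alpha_p\le C_N\omega(p)^{-N}$ for all $N$.
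Since $|\cR_{pq}|=|\cR_{qp}|$, Lemma \ref{label} applies. Mapping its
basis by $e^{-G}$, we obtain an eigenbasis $(\phi_p)$ of $H$ with
\[
\big|\lambda_p-|p|^2-T_0(p)\big|\le3\alpha_p\le C_N\omega(p)^{-N}
\qquad\forall N .
\]
As $T_0-\sum_{j\le N}m^{(j)}\in S^{-2(N+1)}(\omega)$, this proves
\eqref{expansion}.
\end{proof}

It remains to check that the choice of the cutoff does not matter at a
point which is nonresonant at the scale $v_M$.

\begin{lemma}\label{compare}
If $R:=v_M(p^0)\le2\omega(p^0)$, then
$|m_M^{(j)}(p^0)-m^{(j)}(p^0)|\le C_{j,N}R^{-N}$ for all $j$ and $N$.
\end{lemma}

\begin{proof}
The function $w(p)=\max\{1,R/(1+|p-p^0|)\}$ is a weight, and
$w(p^0)=R$. For $k\ne0$, the supports of $\chi_k^M$ and
$\chi_k^{\{0\}}$ are contained in the set where
$4\jb k^\nu|(p;\hat k)|\le v_M(p)$. Since $v_M(p)\le R+|p-p^0|$, on
this set
\[
R\le2\jb k^\nu\big(1+|(p;\hat k)|+|p-p^0|\big)
\le\tfrac12R+3\jb k^\nu(1+|p-p^0|),
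\]
so that $w\le6\jb k^\nu$. Thus $\chi^M-\chi^{\{0\}}$ and
$\psi^M-\psi^{\{0\}}$ are negligible for $w$.

The recursions \eqref{recursion} for $M$ and for $\{0\}$ both take
place in $S^0(1)$, and they differ only through these multipliers. The
class $S^{-\infty}(w)$ is an ideal of $S^0(1)$ by Lemma \ref{calculus},
and multipliers of order $0$ for the weight $1$ preserve it. By
induction on $j$ we get $T_M^{(j)}-T^{(j)}_{\{0\}}\in S^{-\infty}(w)$,
with bounds independent of $M$ and $p^0$. Now evaluate at $k=0$ and
$p=p^0$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{spectral} and
\ref{uniform}]
Consider the two cases of Lemma \ref{flag}. If $v_M(p)\le2\omega(p)$,
then \eqref{directional} follows from \eqref{expansion} and Lemma
\ref{compare}. If $v_M(p)\le C$, it holds because $\lambda_p-|p|^2$ and
the $m_M^{(j)}(p)$ are bounded by constants. This proves (ii).

Since $H$ maps $H^s$ to $H^{s-2}$ for every $s$, we have
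$|\lambda_p|^N\|\phi_p\|_{H^{-2N}}=\|H^N\phi_p\|_{H^{-2N}}\le C_N$. By
the Cauchy--Schwarz inequality,
$\|\phi_p\|^2_{H^{-N}}\le\|\phi_p\|_{H^{-2N}}\le1$. This proves (i).
\end{proof}

\begin{remark}
Two properties of the partition were used in the proof of (ii): if
$p\in W_{M,\beta}$ is linked to $p+k$, then $k\in M$; and $|p|\le C$ on
the block of the full module. The partition of \cite{BLM} has both
(Lemmas 5.6 and 5.2 there). So \eqref{directional} also holds for the
sequences of modules obtained from that partition.
\end{remark}

\appendix

\section{Pseudodifferential calculus}\label{a.calc}

The results of this appendix are standard; compare \cite{PS10}. We
prove them in order to show that they need nothing from the weight
beyond \eqref{weight}. In particular the bounds for the seminorms are
the same for all weights.

Multiplying matrices, one finds that the product of two operators has
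the symbol
\begin{equation}\label{moyal}
(a\sharp b)_k(p)=\sum_{h+l=k}a_h(p+l/2)\,b_l(p-h/2).
\end{equation}
We have $\overline{a\sharp b}=\bar b\sharp\bar a$, so the commutator of
an imaginary symbol with a real one is real.

\begin{lemma}\label{calculus}
If $a\in S^m(w)$ and $b\in S^{m'}(w)$, then
\begin{equation}\label{product}
\|a\sharp b\|_{m+m',N}\le2^N\|a\|_{m,N+|m'|}\,\|b\|_{m',N+|m|},
\end{equation}
and $[a,b]\in S^{m+m'-1}(w)$, continuously in $a$ and $b$. The class
$S^{-\infty}(w)$ is a two-sided ideal of $S^0(1)$. For every $s$,
operators in $S^{\mu,\delta}$ map $H^s$ to $H^{s-\mu}$, and operators
in $S^0(w)$ are bounded on $H^s$. All the operators in $S^m(w)$
preserve $C^\infty(\T^d)$.
\end{lemma}

\begin{proof}
Differentiate \eqref{moyal}, with $n'$ derivatives falling on $a_h$ and
$n''$ on $b_l$. By \eqref{weight}, moving the argument of the weights
back to $p$ costs at most $(1+|l|)^{|m|+n'}(1+|h|)^{|m'|+n''}$.
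Together with $1+|k|\le(1+|h|)(1+|l|)$, this gives \eqref{product}. The
same computation, with an arbitrary power of $w$ carried by one factor
only, gives the ideal property.

By the mean value theorem and \eqref{weight}, removing the shifts $l/2$
and $-h/2$ changes \eqref{moyal} by a symbol of order $m+m'-1$. The sum
without shifts is symmetric in $a$ and $b$, so it cancels in $[a,b]$.

Finally, the term $a_ke^{ik\cdot x}$ acts as a weighted shift. Its norm
from $H^s$ to $H^{s-\mu}$ is at most
$(1+|k|)^{|s-\mu|+|\mu|}\sup_p\jb p^{-\mu}|a_k(p)|$. Summing over $k$
gives the mapping properties; for the last one, recall that
$w(p)\le w(0)(1+|p|)$.
\end{proof}

\begin{lemma}[Asymptotic sums]\label{borel}
Let $a^{(j)}\in S^{m_j}(w)$, with $m_j$ decreasing to $-\infty$. There
is a symbol $a$ such that $a-\sum_{i<j}a^{(i)}\in S^{m_j}(w)$ for all
$j$. It is real if all the $a^{(j)}$ are real.
\end{lemma}

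\begin{proof}
Let $\theta_R$ be the convolution of the indicator function of
$\{w\ge R\}$ with a fixed radial mollifier supported in the unit ball.
Its derivatives are bounded uniformly in $R$. By \eqref{weight}, it
vanishes where $w<R/2$ and equals $1$ where $w\ge2R$. Hence
$(1-\theta_R)a^{(j)}\in S^{-\infty}(w)$, and
\[
\|\theta_Ra^{(j)}\|_{-N,N}\le C_NR^{-1}\|a^{(j)}\|_{m_j,N}
\qquad\text{if }2N+1\le-m_j .
\]
Choose $R_j$ so that the right hand side is at most $2^{-j}$ for the
finitely many such $N\in\N$. The choice depends only on upper bounds
for the seminorms. In each norm $\|\cdot\|_{m,N}$ a tail of the series
$a=\sum_j\theta_{R_j}a^{(j)}$ converges, and the claim follows.
\end{proof}

\begin{lemma}[Lie series]\label{lie}
Let $\sigma>0$, let $G\in S^{1-\sigma}(w)$ be imaginary, and suppose
that $V$ and $[G,H_0]$ belong to $S^{2-\sigma}(w)$. Assume that
$\sigma\ge1$ or $w=v$. Then $e^{tG}$ is a unitary group, bounded on
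every $H^s$, and $e^Gu$ depends smoothly on $G$ for
$u\in C^\infty(\T^d)$. For every $N$,
\begin{equation}\label{lieseries}
e^GHe^{-G}-\sum_{n=0}^N\frac{\ad_G^nH}{n!}\in S^{2-(N+1)\sigma}(w).
\end{equation}
If $\sigma\ge1$, then $G\mapsto e^G-\Id$ is a smooth map with values in
$S^{1-\sigma}(w)$.
\end{lemma}

\begin{proof}[Proof for $\sigma\ge1$]
By \eqref{product} the norms $2^N\|\cdot\|_{0,N}$ are
submultiplicative. So the series of $e^{tG}$ converges in $S^0(w)$, and
$e^G-\Id=G\sharp\sum_nG^{\sharp n}/(n+1)!$ is an entire function of $G$
with values in $S^{1-\sigma}(w)$. By Taylor's formula on
$C^\infty(\T^d)$, the operator in \eqref{lieseries} equals
\begin{equation}\label{taylor}
\int_0^1\frac{(1-t)^N}{N!}\,e^{tG}\big(\ad_G^{N+1}H\big)e^{-tG}\,dt .
\end{equation}
Lemma \ref{calculus} shows that $\ad_G^{N+1}H$, and then
\eqref{taylor}, belongs to $S^{2-(N+1)\sigma}(w)$.
\end{proof}

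\section{Perturbations of order larger than
\texorpdfstring{$\delta$}{delta}}\label{a.large}

\begin{proof}[Proof of Lemma \ref{lie} for $w=v$ and $\sigma<1$]
We use the usual energy estimate; compare \cite{BGMR}. Let $G_n$ be the
compression of $G$ to the modes $|p|\le n$. By Lemma \ref{calculus},
$[\jb p^s,G]$ maps $H^s$ to $L^2$, and so does $[\jb p^s,G_n]$, with
the same bound. As $G_n$ is skew symmetric, Gronwall's lemma gives
$\|e^{tG_n}\|_{H^s\to H^s}\le e^{C_s|t|}$. Since $G$ maps $H^s$ to
$H^{s-\delta}$ and $\delta<1$, we have $G_n\to G$ in norm from
$H^{s+1}$ to $H^s$. By Duhamel's formula, $e^{tG_n}$ converges in the
same norms to a unitary group $e^{tG}$, which obeys the same bounds and
has generator $G$ on $C^\infty(\T^d)$. Iterating the formula
$e^{G'}-e^G=\int_0^1e^{(1-t)G'}(G'-G)e^{tG}dt$ gives the smooth
dependence on $G$.

Formula \eqref{taylor} is therefore still valid. It shows that the
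operator in \eqref{lieseries} maps $H^s$ to
$H^{s+\delta((N+1)\sigma-2)}$. Let $a$ be an asymptotic sum of the
symbols $\ad_G^nH/n!$, $n\ge1$. Then $Q=e^GHe^{-G}-H-a$ maps $H^{-s}$
to $H^s$ for every $s$, so $|Q_{qp}|\le C_s\jb p^{-s}\jb q^{-s}$. Take
a smooth radial function $\varphi$ supported in $\{|y|\le\fC/2\}$, with
$\varphi(0)=1$. The Fourier coefficients
\[
y\mapsto\sum_{p\in\Lambda}Q_{p+k,p}\,\varphi(y-p-k/2)
\]
define a symbol of $Q$ in $S^{-\infty}(v)$, and \eqref{lieseries}
follows.
\end{proof}

The last lemma justifies Remark \ref{correction}.

\begin{lemma}\label{counter}
Let $d=2$, let $g$ be Euclidean, $\kappa=0$, and $V=\jb p^\mu\cos x_1$
with $\delta<\mu<2\delta$. Suppose that $U$ is unitary and
$UHU^{-1}=\widetilde H+\cR$, where $\cR$ is bounded and $e_p$ is an
eigenvector of $\widetilde H$ for every $p\in E_0$. Then $U^{-1}$
belongs to no class $S^{m,\delta}$. If $\mu>1$, the same is true with
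any infinite set in place of $E_0$.
\end{lemma}

\begin{proof}
Let $p=(\lceil2R^\delta\rceil,R)$, with $R$ a large integer. For
$0<|k|\le CR^\epsilon$, the number $|(p+k/2;k)|$ is at least
$R-CR^{\delta+\epsilon}$ if $k_2\ne0$, and at least
$2R^\delta-CR^\epsilon$ if $k_2=0$. Hence $p\in E_0$. Write
$\widetilde He_p=\lambda e_p$. The unit vector $u=U^{-1}e_p$ satisfies
$\|(H-\lambda)u\|\le C$.

Suppose that $U^{-1}\in S^{m,\delta}$. Then
$|u_{p+k}|\le C_NR^m\jb k^{-N}$ for all $N$, and $|\lambda|\le R^C$.
Fix $0<\eta<(\mu-\delta)/3$. The bound $\|(H-\lambda)u\|\le C\|u\|$
survives if we discard the modes with $|k|>R^\eta$. Since $H$ commutes
with $\partial_{x_2}$, it also holds for one of the nonzero components
of $u$ with fixed $k_2$. After normalization this component is an
exponential times $f(x_1)$, where $f$ is a trigonometric polynomial of
degree at most $R^\eta$ and norm $1$.

On such functions $H_0$ is a constant plus $O(R^{\delta+\eta})$, and
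$V$ is the multiplication by $\jb p^\mu\cos x_1$ plus
$O(R^{\mu-1+\eta})$. As $\mu-1<\delta$, there is $c\in\R$ with
\[
\|(\cos x_1-c)f\|\le CR^{\delta+\eta-\mu}=o(R^{-2\eta}).
\]
On the other hand $|f|^2\le CR^\eta$, and the set
$\{|\cos x_1-c|\le t\}$ has measure at most $C\sqrt t$. If $t$ is a
small multiple of $R^{-2\eta}$, this set carries at most half of
$\|f\|^2$. Then $\|(\cos x_1-c)f\|\ge t/2$, a contradiction.

If $\mu>1$, the argument applies to any large $p$ for which $e_p$ is an
eigenvector of $\widetilde H$. One takes $R=|p|$ and $\eta<(\mu-1)/3$,
and replaces the error $O(R^{\delta+\eta})$ by $O(R^{1+\eta})$.
\end{proof}

\end{document}
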